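\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}

\newcommand{\qed}{\rule{0.5em}{1.5ex}}
\newenvironment{proof}{{\noindent \bf Proof.}}{{\hfill~\qed}\vspace{1em}}

\newcommand{\lca}{\mathsf{LCA}}
\newcommand{\dst}{\mathsf{dist}}
\newcommand{\hd}{\mathsf{head}}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\rgt}{\mathsf{right}}

\title{Shortest Beer Path Queries in Constant Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In a \emph{beer graph}, the edges have positive weights and some vertices
are beer stores. A \emph{beer path} is a path that passes through a store.
The best known linear-size data structures for outerplanar graphs, and for
digraphs of bounded treewidth, report the weight of a shortest beer path in
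$O(\alpha(n))$ time, where $\alpha$ is the inverse Ackermann function.

We show that any beer digraph with $n$ vertices, bounded treewidth, and
integer weights can be preprocessed deterministically in $O(n)$ time on a
word RAM, such that (i) distances and beer distances can be reported in
$O(1)$ time, and (ii) shortest paths and shortest beer paths can be reported
in $O(L)$ time, where $L$ is the number of vertices on the path. For real
weights, we obtain linear size and constant query time with slightly
superlinear preprocessing, and we prove that linear preprocessing is
impossible, even for beer trees. For ordinary distances in real-weighted
outerplanar graphs, we do obtain linear preprocessing and constant query
time, answering a question of Bacic, Mehrabi, and Smid.
\end{abstract}

\section{Introduction}
A driver who has promised to bring the drinks asks a navigation system for a
route that passes a beer store. The system knows the map in advance. In this
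paper, we determine how quickly it can answer if the map is tree-like and it
may use only linear space.

A \emph{beer digraph} is a directed graph $G$ with positive edge weights
$\omega(u,v)$ and a set of vertices called \emph{beer stores}. Undirected
graphs are a special case. We write $\dst(u,v)$ for the distance from $u$ to
$v$. The \emph{beer distance} $\dst_B(u,v)$ is the smallest weight of a
path from $u$ to $v$, not necessarily simple, that contains a beer store.

Beer distance queries were introduced by Bacic, Mehrabi, and
Smid~\cite{BMS}. For an undirected outerplanar graph with $n$ vertices and
any $m \geq n$, they give a data structure with preprocessing time and size
$O(m)$ that reports distances and beer distances in $O(\alpha(m,n))$ time.
Hanaka \emph{et al.}~\cite{HOSS} and Gudmundsson and Sha~\cite{GS} extended
the case $m=n$ to digraphs of bounded treewidth. For treewidth $t$, the
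structure in~\cite{GS} is built in $O(t^3n)$ time, and reports a beer
distance in $O(t^3\alpha(n))$ time and a shortest beer path with $L$ edges
in $O(t^3\alpha(n)L)$ time. The bounds for beer distances match those of
Chaudhuri and Zaroliagis~\cite{CZ} for ordinary distances, whose dependence
on $n$ has, to our knowledge, not been improved. Linear size and constant
query time are known for reachability~\cite{CIP} and for unweighted
undirected graphs~\cite{FK} of bounded treewidth.

The factor $\alpha(n)$ comes from evaluating semigroup products along paths
of a tree, where it is unavoidable~\cite{Yao,AS}. Bacic \emph{et al.}\ also
argue that their result is optimal for beer distances, by a reduction from
path-minimum queries and a lower bound of Pettie~\cite{Pettie}. That bound,
however, counts comparisons between weights. It restricts neither the size
of a data structure nor algorithms that work on the bits of integer weights.
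For ordinary distances in outerplanar graphs, they leave open whether the
query time can be improved.

\subsection{Our Results}
Our main result gives weighted digraphs of bounded treewidth the same
guarantees that are known for distances in trees. (For planar graphs, such
guarantees are the subject of Question~1 in Le and Wulff-Nilsen~\cite{LW}.)

\begin{theorem} \label{thmint}
Let $t$ be a constant, and let $G$ be a beer digraph with $n$ vertices,
treewidth at most $t$, and integer weights. In $O(n)$ time, we can construct
a data structure of size $O(n)$ that reports, for any two vertices $u$ and
$v$,
\begin{enumerate}
\item $\dst(u,v)$ and $\dst_B(u,v)$ in $O(1)$ time,
\item a shortest path or a shortest beer path from $u$ to $v$ in $O(L)$
      time, where $L$ is the number of vertices on the reported path.
\end{enumerate}
\end{theorem}

Our second result holds for real weights and depends polynomially on $t$.
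As in~\cite{CHMZ,BMS}, let $A_0(i)=i+1$ and
$A_{\ell+1}(i)=A_\ell^{(i+1)}(i+8)$, where the superscript denotes
iteration. Let
$\alpha(m,n)=\min\{\ell : A_\ell(\lfloor m/n\rfloor)>n\}$ and
$\alpha(n)=\alpha(n,n)$.

\begin{theorem} \label{thmreal}
Let $G$ be a beer digraph with $n$ vertices and real weights, given with a
tree decomposition of width $t \geq 1$ that has at most $n$ bags. For any
integer $m\geq n$, we can construct in $O(t^3n+m)$ time a data structure of
size $O(t^2n)$ that reports distances and beer distances in
$O(t^3+t^2\alpha(m,n))$ time.
\end{theorem}

The size does not depend on $m$. For constant $t$ and, say,
$m=n\log^* n$, we get size $O(n)$ and query time $O(1)$. For outerplanar
graphs, Theorem~\ref{thmreal} is the main theorem of~\cite{BMS} with the
size reduced from $O(m)$ to $O(n)$.

Theorem~\ref{thmint} does not extend to real weights. Since a beer distance
query must do arithmetic, we prove this in a model that allows arithmetic.

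\begin{theorem} \label{thmlower}
No deterministic data structure for beer distances in real-weighted
undirected trees has preprocessing time $O(n)$ and query time $O(1)$, if
real numbers are accessed only through the operations $+,-,\times,/$ and
comparisons.
\end{theorem}

For ordinary distances in outerplanar graphs there is no such obstacle.
This settles the question of~\cite{BMS} for arbitrary real weights.

\begin{theorem} \label{thmouter}
An undirected outerplanar graph with $n$ vertices and positive real weights
can be preprocessed in $O(n)$ time into a data structure of size $O(n)$ that
reports distances in $O(1)$ time.
\end{theorem}

Two quantitative gaps remain. The constants in our proof of
Theorem~\ref{thmint} are superexponential in $t$, and the lower bound in
Theorem~\ref{thmlower} is only $\omega(1)$ rather than $\Omega(\alpha(n))$.

We avoid the semigroup lower bound by subtracting. After reducing to a
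layered graph with $k=O(t)$ vertices per layer, we construct a forest of
linear size such that any two vertices are joined by a shortest path made of
at most $k$ upward paths of this forest. The weight of each piece is the
difference of two stored numbers. Covering many paths by a few forests is
reminiscent of the guidance systems of Boja\'nczyk and Pilipczuk~\cite{BP},
which do not involve weights. Cutting a tree into tiny pieces that are
handled by word operations is a standard technique. For the special case of
path minima, linear size and constant query time were already known; see
Demaine \emph{et al.}~\cite{DLW}.

\subsection{Preliminaries and Organization}
We use a word RAM with multiplication and word length $w\geq\log n$, as
in~\cite{FW,PT}. An \emph{integer weight} fits in one word. A \emph{real
weight} occupies one cell of a separate kind; our algorithms only add,
subtract, and compare such cells. All algorithms are deterministic and all
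bounds are worst-case.

A \emph{tree decomposition} of $G$ is a tree with a \emph{bag} $X_s$ of
vertices for each node $s$, such that the endpoints of each edge share a
bag, and the bags containing any given vertex form a non-empty subtree. Its
\emph{width} is the largest bag size minus one, and the treewidth of $G$ is
the smallest possible width. For constant treewidth, an optimal
decomposition with at most $n$ bags can be found in $O(n)$
time~\cite{Bod}. Outerplanar graphs have treewidth at most two.

We assume that $n\geq 4$ and set $\beta=\lceil\log\log n\rceil$. Since
$A_3(i)>2^{2^i}$ for $i \geq 1$, we have $\alpha(\beta n,n)\leq 3$.

Section~\ref{sectree} collects the tools that we need on trees. In
Section~\ref{secdist}, we prove the first part of Theorem~\ref{thmint} and
Theorems~\ref{thmreal} and~\ref{thmlower}. Paths are reported in
Section~\ref{secpath}. Theorem~\ref{thmint} relies on Lemma~\ref{lemfast},
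whose proof is postponed to Section~\ref{secfast}. Finally,
Section~\ref{secouter} proves Theorem~\ref{thmouter}.

\section{Query Problems on Trees} \label{sectree}
In a rooted forest, $p(s)$ denotes the parent of $s$, and the \emph{level}
of $s$ is its number of proper ancestors. We write $s\preceq r$ if $r$ is an
ancestor of $s$ or $r=s$, and $s\prec r$ if in addition $r\neq s$. After
linear preprocessing, the lowest common ancestor $\lca(s,s')$, and the
ancestor of $s$ at a given level, can be found in $O(1)$
time~\cite{BF1,BF2}. We use this without further mention.

\begin{lemma} \label{lemsmall}
Consider a rooted forest with $N=O(\log n)$ nodes. Each node has a key,
which is $\infty$ or an integer of $O(1)$ words. After $O(N)$ preprocessing
time, the following queries take $O(1)$ time:
\begin{enumerate}
\item Given $s\prec r$, return the smallest key of a node $q$ with
      $s\preceq q\prec r$.
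\item Given $s$ and an integer $K$, return the lowest node $q\succeq s$
      whose key is at most $K$, if there is one.
\end{enumerate}
\end{lemma}
\begin{proof}
P\u{a}tra\c{s}cu and Thorup~\cite{PT} support insertions, rank queries, and
select queries on a set of $w^{O(1)}$ integers in $O(1)$ time each. Hence we
can sort the nodes by key in $O(N)$ time, breaking ties by node number, and
then count the keys that are at most $K$ in $O(1)$ time.

A set of nodes is a bit vector of $O(1)$ words. Each node stores its set of
ancestors twice, with the bits in key order and in pre-order. For each $i$,
we also store the set of the $i$ smallest nodes, with the bits in pre-order.
The first query asks for the first bit in the difference of two stored sets,
and the second for the last bit in the intersection of two stored sets.
These bits can be found in $O(1)$ time~\cite{FW}.
\end{proof}

\subsection{Transfer Queries in Layered Forests}
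A \emph{layered forest of width $k$} is a rooted forest $T$ in which each
node $s$ has its own set $V_s$ of $k$ vertices, called its \emph{layer}. If
$s$ is not a root, there is a directed edge of finite weight $\omega(x,y)$
from every $x\in V_s$ to every $y\in V_{p(s)}$. We speak of \emph{nodes} of
$T$ and \emph{vertices} of the layers. Let $D(x,v)$ be the distance from $x$
to $v$ in this acyclic digraph.

In a \emph{transfer query}, we are given nodes $s\preceq r$ and a vector
$z:V_s\to\mathbb{R}\cup\{\infty\}$. The answer is the vector that assigns to
each $v\in V_r$ the value $\min_{x\in V_s}(z(x)+D(x,v))$.

The next lemma is the result on semigroup products of
Chazelle~\cite{Chazelle} (see also \cite{AS,CHMZ} and \cite[Lemma~3]{BMS}),
applied to $k\times k$ matrices under the $(\min,+)$-product. That data
structure expresses the product along a path by $O(\alpha)$ stored products,
and we multiply $z$ by these one at a time.

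\begin{lemma} \label{lemchazelle}
For any integer $b\geq 1$, a layered forest of width $k$ with $N$ nodes can
be preprocessed in $O(k^3bN)$ time into a data structure of size $O(k^2bN)$
that answers transfer queries in $O(k^2\alpha(bN,N))$ time.
\end{lemma}

\begin{lemma} \label{lemcut}
Let $T$ be a layered forest of width $k$ with $N$ nodes, and let $b\geq 1$
be an integer. In $O(k^3N)$ time and $O(k^2N)$ space, we can compute
disjoint subtrees of $T$ with at most $b$ nodes each (the \emph{micro
trees}) and a layered forest of width $k$ with at most $N/b$ nodes (the
\emph{macro forest}), such that a transfer query in $T$ reduces in $O(k^2)$
time to at most one query in a micro tree and at most one in the macro
forest.
\end{lemma}
\begin{proof}
Going bottom-up, let the size of a node be one plus the sizes of its
unmarked children, and mark the node if its size exceeds $b$. At most $N/b$
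nodes are marked. The components that remain after deleting them are the
micro trees. Going top-down, compute for each node the matrix of distances
from its layer to the layer of its lowest marked proper ancestor. The marked
nodes with these matrices form the macro forest.

Consider a query with $s\preceq r$. If no node on the path from $s$ to $r$
is marked, it is a query in a micro tree. Otherwise, let $s'$ and $r'$ be
the lowest and highest marked nodes on this path. If each node stores its
number of marked ancestors, we can distinguish these cases, and find $r'$
by a level-ancestor query in the macro forest. We move the vector from $s$
to $s'$ by a stored matrix, and from $s'$ to $r'$ in the macro forest. If
$r'\neq r$, we move it on to $p(r')$, and from there to $r$ in a micro tree.
\end{proof}

\section{Beer Distance Queries in Graphs of Bounded Treewidth}
\label{secdist}

\subsection{Reduction to Transfer Queries} \label{secreduce}
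Let $G'$ consist of two copies of $G$, with vertices $(v,0)$ and $(v,1)$,
and an edge of weight zero from $(v,0)$ to $(v,1)$ for each beer store $v$.
Let $d$ denote distance in $G'$. Then $\dst(u,v)=d((u,0),(v,0))$ and
$\dst_B(u,v)=d((u,0),(v,1))$. Every cycle in $G'$ has positive weight.
Doubling the bags gives a tree decomposition $T$ of $G'$ whose bags $X_s$
have size at most $k=2(t+1)$. We root $T$ arbitrarily.

The following computation is standard; see, e.g.,~\cite{CZ}. We recall it
because Section~\ref{secpath} needs the witnesses.

\begin{lemma} \label{lemlocal}
In $O(k^3n)$ time, we can compute $d(x,y)$ for all $x$ and $y$ that share a
bag. If $x\neq y$ and $d(x,y)<\infty$, we also learn that the edge $(x,y)$
is a shortest path, or obtain a \emph{witness} $z\notin\{x,y\}$ with
$d(x,z)+d(z,y)=d(x,y)$.
\end{lemma}
\begin{proof}
Keep one tentative distance for each ordered pair that shares a bag,
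initially zero, the edge weight, or $\infty$. Run the Floyd--Warshall
algorithm on each bag, first in post-order and then in pre-order. After the
first visit to $s$, the values for $X_s$ account for all paths that use only
vertices in bags of the subtree of $s$. In particular, they are exact at the
root. Any other path between vertices of $X_s$ consists of such paths and of
excursions between vertices of $X_s\cap X_{p(s)}$. Thus, by induction, the
values are exact after the second visit. The middle vertex of the last
improvement of a value is a witness. If there was no improvement, the edge
is a shortest path.
\end{proof}

We turn $T$ into a layered tree of width $k$. The layer $V_s$ is a copy of
$X_s$, with vertices repeated if necessary. The edge from $x\in V_s$ to
$y\in V_{p(s)}$ has weight
\[ d(x,y)=\min\{d(x,z)+d(z,y) : z\in X_s\cap X_{p(s)}\}. \]
If this is infinite, we use instead a number $W$ that exceeds the total
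weight of $G'$, and we read any result that is at least $W$ as $\infty$.

If $q$ lies on the path in $T$ between $s$ and $r$, then every path in $G'$
between $X_s$ and $X_r$ meets $X_q$. By induction, $D(x,v)=d(x,v)$ whenever
$x\in V_s$, $v\in V_r$, and $s\prec r$. So for $x\in X_s$, a transfer query
with $z=d(x,\cdot)$ gives the distances from $x$ to $X_r$, for any
$r\succeq s$. A second layered tree, built for the reverse of $G'$, gives
the distances from $X_r$ to $x$. Finally, if $x\in X_s$, $y\in X_{s'}$, and
$r=\lca(s,s')$, then $d(x,y)=\min_{v\in X_r}(d(x,v)+d(v,y))$.

It therefore suffices to answer transfer queries in a layered tree of width
$k$ with at most $n$ nodes.

\subsection{Rails} \label{secrails}
Consider any layered forest of width $k$. A \emph{state} at a node $s$ is a
sequence $\sigma=(x_1,\ldots,x_j)$ of distinct vertices of $V_s$, where
$1\leq j\leq k$. We write $\hd(\sigma)=x_j$ and
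$\sigma^-=(x_1,\ldots,x_{j-1})$, and $\sigma y$ for $\sigma$ with $y$
appended. There are at most $3\,k!$ states at each node.

We define a number $h(\sigma)$ and, unless $s$ is a root, a state $\sigma^+$
at $p(s)$ of the same length as $\sigma$. If $s$ is a root, then
$h(\sigma)=0$. Otherwise, we use induction on the level of $s$ and on the
length of $\sigma$. Let $\pi=(\sigma^-)^+$, which is empty if $\sigma^-$ is
empty. We set
\[ h(\sigma)=\min\{\omega(\hd(\sigma),y)+h(\pi y) :
                  y\in V_{p(s)},\ y\notin\pi\}, \]
and $\sigma^+=\pi y$ for one vertex $y$ that attains the minimum. This takes
$O(k)$ time per state.

The \emph{state forest} is the forest in which $\sigma^+$ is the parent of
$\sigma$. For $q\succeq s$, let $\sigma_q$ be the ancestor of $\sigma$ that
is a state at $q$. The vertices $\hd(\sigma_q)$ form a path to the layer of
the root, which we call the \emph{rail} of $\sigma$. Its part from $s$ to
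$q$ has weight $h(\sigma)-h(\sigma_q)$. The rails of the prefixes of
$\sigma$ (including $\sigma$) are pairwise disjoint, and $U(\sigma)$ denotes
the set of their vertices. Induction on the level gives the following.

\begin{observation} \label{obsrail}
Among all paths from $\hd(\sigma)$ to the layer of the root that avoid
$U(\sigma^-)$, the rail of $\sigma$ is a shortest one. Hence each of its
subpaths is a shortest path among those that avoid $U(\sigma^-)$.
\end{observation}

Let $\sigma$ be a state at $s$, let $r\succeq s$, and let
$v\in V_r\setminus U(\sigma^-)$. Define $D_\sigma(v)$ to be the smallest
weight of a path from $\hd(\sigma)$ to $v$ that avoids $U(\sigma^-)$. It is
finite if $s \prec r$. For $\sigma=(x)$, we have $D_\sigma(v)=D(x,v)$.

\begin{lemma} \label{lempieces}
If $v$ is on the rail of $\sigma$, then
$D_\sigma(v)=h(\sigma)-h(\sigma_r)$. If it is not, and $s\prec r$, then
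\[ D_\sigma(v)=\min_{q,y}\Big( h(\sigma)-h(\sigma_q)
      +\omega(\hd(\sigma_q),y)+D_{\sigma_{p(q)}y}(v)\Big), \]
where $s\preceq q\prec r$ and $y\in V_{p(q)}\setminus U(\sigma)$.
\end{lemma}
\begin{proof}
The first claim is Observation~\ref{obsrail}. In the second, each finite
term is the weight of a path that avoids $U(\sigma^-)$. Conversely, take an
optimal path. Let $\hd(\sigma_q)$ be its last vertex on the rail of
$\sigma$, and let $y$ be its next vertex. By Observation~\ref{obsrail}, we
may replace the part before $\hd(\sigma_q)$ by the rail. From $y$ on, the
path avoids $U(\sigma)$.
\end{proof}

Each use of the second formula makes the state longer, and for a state of
length $k$ the first case applies. Thus, if $v$ can be reached from $x$,
some shortest path from $x$ to $v$ consists of at most $k$ pieces of rails,
joined by single edges.

\subsection{Real Weights}

\begin{lemma} \label{lemtable}
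A layered tree of width $k$ with $N\leq b\leq\beta$ nodes and real weights
can be preprocessed in $O(k!\,k^2bN)$ time into a data structure of size
$O(k!\,k^2N)$ that answers transfer queries in $O(k^3)$ time.
\end{lemma}
\begin{proof}
We store the state forest, the numbers $h(\sigma)$, and pointers from each
$\sigma$ to its extensions $\sigma y$. For each pair $(\sigma,v)$ in the
second case of Lemma~\ref{lempieces}, we also store an optimal choice
$(q,y)$, but not the value $D_\sigma(v)$.

To find these choices, fix $v$ and process the nodes from the node of $v$
downwards. Separating $q=s$ from $q \succ s$ in Lemma~\ref{lempieces} gives
\[ D_\sigma(v)=\min\Big(\omega(\hd(\sigma),\hd(\sigma^+))+D_{\sigma^+}(v),\
    \min_{y\notin\sigma^+}\big(\omega(\hd(\sigma),y)+D_{\sigma^+y}(v)\big)
    \Big). \]
If the first term is the minimum, $\sigma$ inherits the choice of
$\sigma^+$. This takes $O(k)$ time per pair, and each state is in at most
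$bk$ pairs.

A vertex or a choice is identified by a level and a position in a layer,
that is, by $O(\log(bk))$ bits. Since $b\log b=O(\log n)$, the at most $bk$
choices of one state can be packed into $O(k^2)$ words. Following the stored
choices, we evaluate $D(x,v)$ in at most $k$ steps of $O(1)$ time each. A
transfer query needs $k^2$ such values.
\end{proof}

We now prove Theorem~\ref{thmreal}. Let $g=k!\,k^2$ and
$b=\min(\lfloor m/n\rfloor,\beta)$. Apply Lemma~\ref{lemcut} with parameter
$\min(g,n)$. Its macro forest has at most $n/g$ nodes (it is empty if
$g \geq n$), and we apply Lemma~\ref{lemcut} to it with parameter $b$. There
are three kinds of pieces.
\begin{enumerate}
\item For the first micro trees, we use Lemma~\ref{lemchazelle} with
      parameter one. This takes $O(k^3n)$ time and $O(k^2n)$ space. Since
      $\alpha(g)=O(k)$, the query time is $O(k^3)$.
\item For the second micro trees, we use Lemma~\ref{lemtable}. They have at
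      most $n/g$ nodes in total, so this takes $O(bn)=O(m)$ time and $O(n)$
      space. The query time is $O(k^3)$.
\item For the second macro forest, which has at most $n/b$ nodes, we use
      Lemma~\ref{lemchazelle} with parameter $b$. This takes $O(k^3n)$ time
      and $O(k^2n)$ space. The query time is $O(k^2\alpha(bn,n))$, and
      $\alpha(bn,n)$ is equal to $\alpha(m,n)$ or at most three.
\end{enumerate}
Together with Section~\ref{secreduce}, this proves Theorem~\ref{thmreal}.

\subsection{Integer Weights}
Lemma~\ref{lemtable} spends time proportional to $b$ on each node. For
integer weights, the next lemma avoids this. It is proved in
Section~\ref{secfast}.

\begin{lemma} \label{lemfast}
Let $k$ be a constant. A layered tree of width $k$ with $N=O(\log n)$ nodes,
whose weights are integers of $O(1)$ words, can be preprocessed in $O(N)$
time such that transfer queries take $O(1)$ time.
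\end{lemma}

Apply Lemma~\ref{lemcut} with $b=\beta$. Use Lemma~\ref{lemfast} for the
micro trees, and Lemma~\ref{lemchazelle} with $b=\beta$ for the macro
forest. All numbers involved are signed sums of polynomially many input
weights, so they fit in $O(1)$ words. The preprocessing time is $O(n)$ and
the query time is $O(1)$. This proves the first part of
Theorem~\ref{thmint}.

\subsection{Theorem~\ref{thmint} Does Not Hold for Real Weights}
We show that $O(n)$ bits of information about the weights, of any kind,
cannot narrow every path minimum down to a constant number of candidates.
The recursive shape of the hard instance is inspired by
Pettie's~\cite{Pettie}.

A \emph{weighting} of a rooted forest gives each node a number in $(0,1)$,
such that the numbers on any root-to-leaf path are distinct. Let $A$ be a
set of weightings. A leaf $\lambda$ is \emph{$i$-ambiguous for $A$} if there
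is a node $r\succeq\lambda$ such that, as the weighting ranges over $A$, at
least $i$ different nodes occur as the lightest node on the path from
$\lambda$ to $r$. The \emph{density} of a subset $A$ of a finite set $B$ is
$|A|/|B|$.

\begin{lemma} \label{lemambiguous}
For every integer $i\geq 1$ and all $c,\varepsilon>0$, there are a rooted
tree $T$, in which every internal node has at least two children, and a
finite non-empty set $\Omega$ of weightings of $T$, with the following
property. Consider a forest of $M\geq1$ copies of $T$, and let $\ell$ be its
number of leaves. If $A\subseteq\Omega^M$ has density at least
$2^{-c\ell}$, then all but at most $\varepsilon\ell$ leaves are
$i$-ambiguous for $A$.
\end{lemma}
\begin{proof}
For $i=1$, take a single node. Assume that the claim holds for $i$, and
choose an integer $H$ with $H^{\varepsilon/2}\geq 2^{c+2}$. Let $S_0$ be a
single node. For $j=1,\ldots,H$, let $n_{j-1}$ be the number of leaves of
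$S_{j-1}$, and let $(T_j,\Omega_j)$ be given by the induction hypothesis for
the parameters $c_j=2n_{j-1}(c+1)$ and $\varepsilon/(2H)$. Obtain $S_j$ from
$T_j$ by attaching two copies of $S_{j-1}$ below each leaf. We take $T=S_H$,
and refer to the copies of $T_j$ as \emph{tier $j$}.

Fix numbers $\theta_j$ and intervals $I_j$ in $(0,1)$ with
$\theta_1>I_1>\theta_2>I_2>\cdots>\theta_H>I_H$. A weighting in $\Omega$ is
given by the following independent choices. Each copy of $T_j$ gets a
weighting from $\Omega_j$, mapped into $I_j$ by a fixed increasing affine
map. Each leaf $\lambda$ of $T$ gets an index $J(\lambda)\in\{1,\ldots,H\}$
and the weight $\theta_{J(\lambda)}$.

Let $A$ be as in the statement, and let $J_{\max}(\lambda)$ be the largest
index that $\lambda$ receives in $A$. The index vectors that agree with
$J_{\max}$ on at least $\varepsilon\ell/2$ leaves have density at most
$2^\ell H^{-\varepsilon\ell/2}\leq 2^{-c\ell}/2$. So the weightings in $A$
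with other index vectors have density at least $2^{-(c+1)\ell}$. By
averaging, there is a vector $J^*$ that agrees with $J_{\max}$ on fewer than
$\varepsilon\ell/2$ leaves, such that the set $A^*$ of weightings in $A$
with index vector $J^*$ has density at least $2^{-(c+1)\ell}$ among all
weightings with this vector.

The projection of $A^*$ onto tier $j$ has at least the same density. Tier
$j$ has $\ell_j=\ell/(2n_{j-1})$ leaves, and $(c+1)\ell=c_j\ell_j$. Hence
all but an $\varepsilon/(2H)$ fraction of these leaves are $i$-ambiguous for
the projection. Each of them is above the same number of leaves of the
forest. Therefore, all but at most $\varepsilon\ell$ leaves $\lambda$ of the
forest have the following two properties: $J^*(\lambda)<J_{\max}(\lambda)$,
and for every $j$, the leaf of tier $j$ above $\lambda$ is $i$-ambiguous for
the projection.

Take such a leaf $\lambda$, let $j=J^*(\lambda)$, and let $r$ be the node of
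tier $j$ that shows the ambiguity in this tier. For weightings in $A^*$, the
lightest node on the path from $\lambda$ to $r$ is in tier $j$, and at least
$i$ different nodes occur. For a weighting in $A$ that gives $\lambda$ the
index $J_{\max}(\lambda)>j$, the lightest node is $\lambda$. Thus $\lambda$
is $(i+1)$-ambiguous for $A$.
\end{proof}

We now prove Theorem~\ref{thmlower}. Assume that the preprocessing makes at
most $Cn$ yes/no comparisons of reals, and a query at most $Q$. Take $T$ and
$\Omega$ from Lemma~\ref{lemambiguous}, with $i=2^Q+1$, $c=4C$,
$\varepsilon=1/2$, and $M=1$. Perturb each weighting, without changing the
order on any root-to-leaf path, so that its values are algebraically
independent over the field generated by the constants of the program.

We use a variant of the reduction in~\cite[Section~3.1]{BMS}. Give each edge
of $T$ weight one, and attach a new beer store to each node $x$ by an edge
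whose weight $\xi_x$ is the weight of $x$. This beer tree has $n\leq4\ell$
vertices. If the path from $\lambda$ to $r$ has $e$ edges and lightest node
$x$, then $\dst_B(\lambda,r)=e+2\xi_x$.

The preprocessing has at most $2^{Cn}\leq2^{c\ell}$ sequences of comparison
outcomes, so one of them is shared by a set $A \subseteq \Omega$ of density
at least $2^{-c\ell}$. Let $\lambda$ be $i$-ambiguous for $A$, as shown by
the node $r$. Since $i>2^Q$, there are two weightings in $A$, with different
lightest nodes $x$ and $x'$ on this path, for which the query $(\lambda,r)$
also has the same comparison outcomes. For both, the algorithm performs the
same operations, so it outputs the same rational function $f$ of the
weights. By algebraic independence, $f=e+2\xi_x$ and $f=e+2\xi_{x'}$ both
hold identically. This contradiction proves Theorem~\ref{thmlower}.

\section{Reporting Shortest Beer Paths} \label{secpath}
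For the second part of Theorem~\ref{thmint}, it suffices to report a
shortest path in $G'$ between distinct vertices $x$ and $y$ with
$d(x,y)<\infty$. Let $s$ and $s'$ be the highest nodes whose bags contain
$x$ and $y$, respectively. The two vertices share a bag if and only if
$y\in X_s$ or $x\in X_{s'}$. In that case, Lemma~\ref{lemlocal} tells us
that the edge $(x,y)$ is a shortest path, or provides a witness.

Assume that they do not share a bag. Then $s\neq s'$, and by symmetry we may
assume that $s$ is not an ancestor of $s'$. All bags containing $x$ are in
the subtree of $s$, and no bag containing $y$ is. So every path from $x$ to
$y$ meets $X_s\cap X_{p(s)}$, and this set contains neither $x$ nor $y$.
With $O(k)$ distance queries, we find a witness $z$ in it.

Given a witness $z$, we recurse on $(x,z)$ and $(z,y)$. All witnesses found
so far lie on a common shortest walk, and they are distinct because cycles
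have positive weight. Each recursive call thus produces a new vertex or a
new edge of the reported path, in $O(1)$ time. The total time is $O(L)$.
This completes the proof of Theorem~\ref{thmint}, apart from
Lemma~\ref{lemfast}.

\section{Proof of Lemma~\ref{lemfast}} \label{secfast}
We prove a stronger claim by induction on $k$. Let $T$ be a layered forest
of constant width $k$ with $N=O(\log n)$ nodes. Each vertex $v$ has an
\emph{exit weight} $\eta(v)$, which is $\infty$ or an integer of $O(1)$
words. For $x\in V_s$ and $r\succeq s$, let
\[ E(x,r)=\min\{D(x,v)+\eta(v) : v\in V_q,\ s\preceq q\preceq r\}. \]
We claim that, after $O(N)$ preprocessing time, the following queries take
$O(1)$ time:
\begin{enumerate}
\item[(Q1)] Given $x\in V_s$ and $v\in V_r$ with $s\preceq r$, return
      $D(x,v)$.
\item[(Q2)] Given $x\in V_s$ and $r\succeq s$, return $E(x,r)$.
\item[(Q3)] Given $x\in V_s$ and an integer $K$, return the lowest
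      $r\succeq s$ with $E(x,r)\leq K$, if there is one.
\end{enumerate}
Lemma~\ref{lemfast} follows from (Q1). For $k=0$ there is nothing to prove,
so let $k\geq1$.

We compute the state forest of Section~\ref{secrails} and turn it into a
layered forest $T^*$ of width $k-1$. The layer of a state $\sigma$ at $q$ is
a copy of $V_q\setminus\{\hd(\sigma)\}$, and the edge weights are those of
$T$. Paths in $T^*$ that start in the layer of $\sigma$ correspond to paths
in $T$ that start in $V_q$ and avoid the rail of $\sigma$. Since $T^*$ has
$O(N)$ nodes, we can apply the induction hypothesis to it twice:
\begin{itemize}
\item The structure $\mathcal{D}_1$ uses the exit weights $\eta$.
\item In the structure $\mathcal{D}_2$, a vertex $u$ in the layer of
      $\sigma$ has exit weight $\omega(u,\hd(\sigma^+))+h(\sigma^+)$, or
      $\infty$ if $\sigma$ is a root.
\end{itemize}

\subsection{Covered Vertices}
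Fix a non-root node $s$ and a vertex $x\in V_s$. Let $P$ be the rail of the
state $(x)$, and let $x^+$ be its second vertex. For a vertex $v$ at a node
strictly above $s$, let $a(v)=D(x,v)$. We say that $v$ is \emph{covered} if
some shortest path from $x$ to $v$ starts with the edge $(x,x^+)$. The
following facts are immediate from Observation~\ref{obsrail} and from
exchanging prefixes of shortest paths.

\begin{observation} \label{obscover}
All vertices of $P$ after $x$ are covered. If $v$ is covered, then on some
shortest path from $x$ to $v$, all vertices after $x$ are covered. If $v$ is
uncovered, then no shortest path from $x$ to $v$ contains a covered vertex.
\end{observation}

The \emph{profile} at a node $\tau\succ s$ lists, for each $u\in V_\tau$,
the value $a(u)$ and whether $u$ is covered. As long as some rail is
uncovered, profiles can be moved upwards by queries of width $k-1$.

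\begin{lemma} \label{lemadvance}
Let $s\prec\tau\preceq r$, and let $R$ be the rail of a state at $\tau$.
Assume that the vertices of $R$ at all nodes from $\tau$ to $r$ are
uncovered. For $v\in V_r$, let $a'(v)$ be the minimum of $a(u)+\omega(\Pi)$
over all covered $u\in V_\tau$ and all paths $\Pi$ from $u$ to $v$ that
avoid $R$. Let $a''(v)$ be the corresponding minimum over uncovered $u$ and
paths that avoid $P$. Then $a(v)=\min(a'(v),a''(v))$, and $v$ is covered if
and only if $a'(v)\leq a''(v)$.
\end{lemma}
\begin{proof}
Both values are at least $a(v)$. We use Observation~\ref{obscover}. If $v$
is covered, a shortest path through covered vertices avoids $R$, so
$a'(v)=a(v)$. If $v$ is uncovered, every shortest path avoids all covered
vertices, including those of $P$. So $a''(v)=a(v)<a'(v)$.
\end{proof}

Given the profile at $\tau$, we can thus compute the profile at $r$ by
$O(1)$ queries (Q1) to $\mathcal{D}_1$.

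\subsection{Dividing the Ancestors into Phases}
Let $\top$ be a dummy node of level $-1$ above the root.

\begin{lemma} \label{lemphases}
In $O(1)$ time, we can compute nodes
$p(s)=\tau_1\preceq\cdots\preceq\tau_\ell\preceq\top$ with $\ell\leq k$,
and for each $j<\ell$ the profile at $\tau_j$ and a state $\rho_j$ at
$\tau_j$, such that
\begin{enumerate}
\item the rail of $\rho_j$ is uncovered at every node $q$ with
      $\tau_j\preceq q\prec\tau_{j+1}$,
\item every vertex at a node $q\succeq\tau_\ell$ is covered.
\end{enumerate}
\end{lemma}
\begin{proof}
At the start of round $j$, we know a node $\tau=\tau_j$, its profile, and a
state $\sigma$ of length $j$ at $\tau$ such that all vertices of $U(\sigma)$
are covered. For $j=1$ we take $\sigma=(x^+)$; here $a(u)=\omega(x,u)$, and
$x^+$ is the only covered vertex of $V_{p(s)}$. If $j=k$, then $U(\sigma)$
contains all vertices at nodes $q \succeq \tau$, and we stop.

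Assume that $j<k$. Choose $y\in V_\tau$, $y\notin\sigma$, that minimizes
$a(y)+h(\sigma y)$, and let $K$ be the minimum. Let $\rho=\rho_j=\sigma y$,
let $R$ be its rail, and write $R(q)=\hd(\rho_q)$. The number
$c(q)=K-h(\rho_q)$ is the weight of the path that goes from $x$ to $y$ along
a shortest path and then follows $R$ to $R(q)$. We claim:
\begin{quote}
$(*)$ If $R(q)$ is uncovered, then $a(R(q))=c(q)$, and $R$ is uncovered at
all nodes from $\tau$ to $q$.
\end{quote}
Indeed, a shortest path from $x$ to $R(q)$ contains no covered vertex, so it
avoids $U(\sigma)$. Let $u$ be its vertex in $V_\tau$, and extend the path
along $R$ to the root. By Observation~\ref{obsrail}, the extended path has
weight at least $a(u)+h(\sigma u)\geq K$. Hence $a(R(q))\geq c(q)$. The path
that defines $c(q)$ is therefore shortest, and so it has no covered vertex.
This proves $(*)$.

Let $\tau_{j+1}$ be the lowest node at which $R$ is covered, or $\top$ if
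there is none. If $y$ is covered, then $\tau_{j+1}=\tau$. Otherwise, for
each covered $u\in V_\tau$, we ask $\mathcal{D}_2$ the query (Q3) for the
copy of $u$ in the layer of $\rho$, with threshold $K-a(u)$. By the choice
of the exit weights, the lowest answer is at the lowest node $r$ with the
following property: some path from a covered $u\in V_\tau$ avoids $R$ up to
and including node $r$, then steps to $R(p(r))$, and has weight at most
$c(p(r))-a(u)$.

If $r$ has this property, then $R(p(r))$ is covered. Otherwise, by $(*)$, we
would have a shortest path to an uncovered vertex through the covered vertex
$u$. Conversely, assume that $\tau_{j+1}\neq\top$, and take a shortest path
from $x$ to $R(\tau_{j+1})$ through covered vertices. It avoids $R$ below
$\tau_{j+1}$ and has weight at most $c(\tau_{j+1})$. So the node just below
$\tau_{j+1}$ has the property. Consequently, $\tau_{j+1}=p(r)$ for the
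lowest answer $r$, and $\tau_{j+1}=\top$ if there is no answer.

If $\tau_{j+1}=\top$, we stop. Otherwise, $(*)$ shows that $R$ is covered at
all nodes from $\tau_{j+1}$ on, so the next round can start with the
ancestor of $\rho$ at $\tau_{j+1}$. If $\tau_{j+1}\neq\tau$, we still need
the new profile. Lemma~\ref{lemadvance} gives the profile at $r$. For
$v\in V_{p(r)}$, we have $a(v)=\min_{u\in V_r}(a(u)+\omega(u,v))$, and $v$
is covered if and only if a covered $u$ attains this minimum.
\end{proof}

We store the output of Lemma~\ref{lemphases} for each vertex $x$ that is not
at a root, and set $\delta(x)=\tau_\ell$. For vertices at a root, we set
$\delta(x)=\top$. This takes $O(N)$ time in total. The \emph{lifetime} of
$x\in V_s$ is the set of nodes $q$ with $s\preceq q\prec\delta(x)$. It
consists of $s$ and fewer than $k$ \emph{phases}
$\{q:\tau_j\preceq q\prec\tau_{j+1}\}$.

\subsection{Answering the Queries}
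We first consider \emph{local} queries, in which $r$ is restricted to the
lifetime of $x$. At the node $s$, only $x$ itself can be reached. In a
non-empty phase $j$, Lemma~\ref{lemadvance} expresses $D(x,\cdot)$ as the
minimum of $k$ functions, one for each $u\in V_{\tau_j}$. The function for
$u$ is $a(u)$ plus the distance in $T^*$ from a copy of $u$. This copy is in
the layer of $\rho_j$ if $u$ is covered. Otherwise, it is in the layer of
the state at $\tau_j$ that consists of the vertex of $P$.

Hence, a local query reduces to $O(1)$ queries of the same type to
$\mathcal{D}_1$. For (Q1), we use the phase that contains $r$. For (Q2), we
take the minimum over $\eta(x)$ and all phases, truncated at $r$. For (Q3),
we test whether $\eta(x)\leq K$, and otherwise query each copy with
threshold $K-a(u)$, discard the answers that lie beyond its phase, and
return the lowest remaining one.

To handle general queries, we identify vertices with states of length one.
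They form a forest in which $x^+$ is the parent of $x$. Using a local query,
we compute for each vertex $y$ the value
\[ \kappa(y)=E(y,r_y)-h(y), \]
where $r_y$ is the highest node in the lifetime of $y$. We apply
Lemma~\ref{lemsmall} to this forest twice, with the level of $\delta(y)$ and
with $\kappa(y)$ as the key of $y$.

Let $x\in V_s$, let $P$ be its rail, and let $r\succeq s$. Let $y(r)$ be the
first vertex $y$ on $P$ with $\delta(y)\succ r$. It can be found by
Lemma~\ref{lemsmall}. The vertex of $P$ at $r$ satisfies this condition, so
$r$ is in the lifetime of $y(r)$. Any earlier vertex $y'$ on $P$ has
$\delta(y')\preceq r$. By Lemma~\ref{lemphases}, it has a shortest path to
each $v\in V_r$ that starts with the next edge of $P$. Therefore,
\begin{equation} \label{eqjump}
 D(x,v)=h(x)-h(y(r))+D(y(r),v) \qquad \mbox{for all } v\in V_r .
\end{equation}
This reduces (Q1) to a local query.

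For (Q2), we claim that
\[ E(x,r)=h(x)+\min\Big(E(y(r),r)-h(y(r)),\
       \min\{\kappa(y') : y' \mbox{ precedes } y(r) \mbox{ on } P\}\Big). \]
Each finite candidate on the right is the weight of a path from $x$ to a
vertex at a node $q\preceq r$, plus the exit weight of that vertex.
Conversely, let $v\in V_q$ attain $E(x,r)$. Then $y(q)$ equals or precedes
$y(r)$, and by~(\ref{eqjump}) for $q$, the candidate of $y(q)$ is at most
$D(x,v)+\eta(v)$. The formula is evaluated by one local query and
Lemma~\ref{lemsmall}.

For (Q3), we use Lemma~\ref{lemsmall} to find the first vertex $y$ on $P$
with $h(x)+\kappa(y)\leq K$. If this vertex exists, then the query has an
answer. Conversely, let $r$ be the answer. Then $D(x,v)+\eta(v)\leq K$ for
some $v\in V_r$, so~(\ref{eqjump}) gives $h(x)+\kappa(y(r))\leq K$. No
earlier vertex of $P$ satisfies this inequality, because its lifetime ends
below $r$. Thus $y=y(r)$, and the local query for $y$ with threshold
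$K-h(x)+h(y)$ returns $r$.

All three queries take $O(1)$ time. This completes the induction and the
proof of Lemma~\ref{lemfast}.

\section{Distance Queries in Outerplanar Graphs} \label{secouter}
In this section, we prove Theorem~\ref{thmouter}. We may assume that $G$ is
connected. In $O(n)$ time, we add edges of a large finite weight to make $G$
maximal outerplanar, and replace the weight of each edge by the distance
between its endpoints; see~\cite[Section~6]{BMS} or Lemma~\ref{lemlocal}.

We define a tree $T$ whose nodes are the edges of $G$, each with a left and
a right endpoint. The root is an edge on the outer face. If $r=(a,b)$ is a
node and $abc$ is the triangle on its side away from the root (for the root,
its only triangle), then $r$ has the left child $(a,c)$ and the right child
$(c,b)$. The layer $V_r$ is a copy of the endpoints $\lft(r)=a$ and
$\rgt(r)=b$, and the edges between layers are weighted by distances in $G$.
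The endpoints of a node separate those of its descendants from those of its
ancestors. Hence $D(x,v)=\dst(x,v)$ if $x\in V_s$, $v\in V_r$, and
$s\prec r$.

Let $u$ and $v$ be endpoints of nodes $s$ and $s'$, and let $r=\lca(s,s')$.
If $r\in\{s,s'\}$, one transfer query gives $\dst(u,v)$. Otherwise, every
path from $u$ to $v$ meets the triangle below $r$, and four transfer queries
give the distances from $u$ and $v$ to its vertices. So it suffices to
answer transfer queries in $T$.

Let $x$ be a vertex of a layer in the subtree of the left child $(a,c)$ of
$r=(a,b)$. Then
\[ \dst(x,b)=\min\big(\dst(x,a)+\omega(a,b),\ \dst(x,c)+\omega(c,b)\big). \]
We say that $x$ \emph{restarts} at $r$ if the first term is strictly
smaller and $x$ has not restarted at a lower node. The \emph{successor} of
$x$ is then the copy of $a$ in $V_r$. For the right child, the definition is
symmetric. If $x$ restarts at $r$ with successor $y$, then
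\begin{equation} \label{eqrestart}
 \dst(x,v)=\dst(x,y)+\dst(y,v) \qquad
 \mbox{for all } v\in V_q \mbox{ with } q\succeq r .
\end{equation}

Define $\Lambda(s)=\Lambda(p(s))+\dst(\lft(s),\lft(p(s)))$, with $\Lambda=0$
at the root. If $x\in V_s$ does not restart at any node up to and including
$r\succeq s$, then
\begin{equation} \label{eqside}
 \dst(x,\lft(r))=\dst(x,\lft(s))+\Lambda(s)-\Lambda(r),
\end{equation}
and the same holds for right endpoints with their own sums.

The next lemma uses a monotonicity that is related to the interval routing
property of outerplanar graphs due to Frederickson and Janardan~\cite{FJ}.

\begin{lemma} \label{lemrestart}
All restarts and successors can be computed in $O(n)$ time.
\end{lemma}
\begin{proof}
Let $\varphi_r(x)=\dst(x,\lft(r))-\dst(x,\rgt(r))$. Going bottom-up, we
compute for each node $r$ a doubly-linked list of the vertices in the layers
of its subtree that have not restarted at or below $r$, sorted by
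$\varphi_r$. By~(\ref{eqside}), $\varphi_r(x)$ can be evaluated in $O(1)$
time for each of them. The list of a leaf consists of its left and its right
endpoint.

Let $r=(a,b)$ have the children $s=(a,c)$ and $s'=(c,b)$. A vertex $x$ in
the list of $s$ restarts at $r$ if and only if
$\varphi_s(x)<\omega(c,b)-\omega(a,b)$. These vertices form a prefix, which
we delete. For the others,
\[ \varphi_r(x)=\varphi_s(x)-\omega(c,b)\leq\omega(a,c)-\omega(c,b). \]
Symmetrically, we delete a suffix from the list of $s'$. For the vertices
that remain there,
\[ \varphi_r(x)=\varphi_{s'}(x)+\omega(a,c)\geq\omega(a,c)-\omega(c,b). \]
The new copies of $a$ and $b$ have the smallest and largest possible values
$-\omega(a,b)$ and $\omega(a,b)$. So the list of $r$ is the concatenation of
$a$, the rest of the list of $s$, the rest of the list of $s'$, and $b$.
Each vertex is deleted at most once, and therefore the total time is $O(n)$.
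\end{proof}

The successors define a forest. Let $\gamma(x)=\dst(x,y)+\gamma(y)$ if $x$
has successor $y$, and $\gamma(x)=0$ if $x$ has none. The distance
$\dst(x,y)$ is given by~(\ref{eqside}) for the node just below the restart.

Apply Lemma~\ref{lemcut} to $T$ with $b=\beta$, and handle the macro forest
by Lemma~\ref{lemchazelle} with $b=\beta$. For each micro tree, apply
Lemma~\ref{lemsmall} to the part of the successor forest that lies in it.
The key of a vertex is the level of the node at which it restarts, or $-1$
if it never does. These keys are small integers, even though the weights are
real.

Let $x\in V_s$ and $v\in V_r$, where $s\prec r$ are in the same micro tree.
In $O(1)$ time, we find the first vertex $y$ in the chain of successors of
$x$ (starting with $x$ itself) that does not restart at or below $r$.
By~(\ref{eqrestart}),
\[ \dst(x,v)=\gamma(x)-\gamma(y)+\dst(y,v), \]
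and the last term is given by~(\ref{eqside}). Thus, transfer queries take
$O(1)$ time after $O(n)$ preprocessing. This proves Theorem~\ref{thmouter}.

\end{document}
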